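# Long-Run Averages of Probabilistic Vector Addition Systems Beyond Two Counters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brázdil, Kiefer, Kučera and Novotný asked whether the limit frequencies of a probabilistic vector addition system with states (pVASS) exist almost surely, whether their distribution is discrete, and whether they can be computed. They gave positive answers for one counter and for stable systems with two counters. We show that all three answers are negative in general, even for strongly connected stochastic Petri nets without control states. With three places, ergodicity and the existence of limit frequencies are undecidable, and the frequencies cannot be approximated. With two places, the sign of a steady-state reward is undecidable. With eight places, the frequencies can converge almost surely to a random vector that has no atoms. We also prove the conjecture of Brázdil et al. about their three-counter example.

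## I. Introduction

The main purpose of a stochastic Petri net is to predict long-run averages, such as the throughput of a transition or the proportion of time for which a place is empty. For bounded nets this is linear algebra. For unbounded nets it is not even clear that the averages exist.

Brázdil, Kiefer, Kučera and Novotný [4] studied the problem for pVASS. The *pattern* of a configuration records its control state and which counters are zero. The *pattern frequency vector* $F$ of a run lists the limit frequencies of the patterns, with $F=\bot$ if some limit fails to exist. They singled out three questions.

- Does $F$ exist almost surely?
- Is the distribution of $F$ discrete?
- Can its values and their probabilities be approximated?

They answered all three positively for one counter, and for two counters under a decidable *stability* condition, which says that certain mean drifts are non-zero. For three counters they conjectured, on the basis of simulations, that the first answer is negative. They left the other two questions open.

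We answer all three questions. Our examples are Petri nets with constant weights, no inhibitor arcs and no control states. The number of places below counts *all* places.

**1.** For ergodic nets with **two places**, it is undecidable whether the long-run average of a finitely supported reward is zero, and whether it is positive (Theorem 1).

**2.** For strongly connected nets with **three places**, ergodicity is undecidable. It is also undecidable whether $F$ exists with probability one or with probability zero, and $F$ cannot be approximated (Theorem 2 and Corollary 1).

**3.** There is a strongly connected net with **eight places** for which $F$ exists almost surely but takes each value with probability zero (Theorem 3).

**4.** The three-counter conjecture of [4] is true (Theorem 4).

Results 2 and 3 carry over to pVASS with the same number of counters. So algorithmic analysis fails in the first dimension that [4] does not reach. The proofs rest on three ideas.

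**(a)** Petri nets cannot test for zero, but this restricts only which jumps are possible. Their probabilities may depend arbitrarily on the marking near the boundary.

**(b)** A random walk in the quadrant has no control state, and its steps away from the axes are identically distributed. It can nevertheless have a bounded function, harmonic outside a finite set, that encodes every computation of a counter machine. The runs of the walk do not simulate the machine. The outcome of the computation appears only when this function is integrated against the stationary distribution.

**(c)** Two oscillators that grow at the same rate, slightly above $t^{3/4}$, settle to a random phase difference. Their periods are $o(t)$, so time averages exist, and these averages reveal the phase difference.

Results 1–3 use exactly chosen weights. We do not treat unstable two-counter pVASS, and we do not claim that eight places are necessary for Result 3.

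**Related work.** Florin and Natkin [9] claimed that strongly connected nets have almost surely constant firing frequencies. This was refuted in [4] by a net with two limit values. Theorem 3 shows that even countably many values do not suffice. Abdulla, Ben Henda and Mayr [1] proved undecidability of almost-sure reachability of upward-closed sets in pVASS. Finkel, Haddad and Ye [8] proved undecidability of decisiveness for nets with polynomial weights. Neither result concerns long-run averages.

Our nets are partially homogeneous random walks in an orthant. Ergodicity criteria for such walks are classical in dimension three [15], [7], and were extended to dimension four in [13]. They depend on the signs of mean drifts taken under stationary distributions of lower-dimensional walks. Theorem 1 shows that these signs are undecidable already in the three-dimensional criterion. The closest negative results are those of Gamarnik [10], [11], who proved undecidability of stability and of exact stationary probabilities. His walks spend extra coordinates on the control states of a machine, and use jumps that are available only at zero. Neither resource is available to us.

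Our oscillator is a borderline case of the well-known spiralling reflected processes in the octant [3], [7]. It is driven by a walk whose passage times were determined in [2], [5]. The way we exclude atoms follows Pemantle's method for urn models [17].

## II. Preliminaries

We write $\|x\|$ for the maximum norm, $|x|$ for the sum of the coordinates of $x\in\mathbb N^d$, and $x\wedge c$ for the coordinatewise minimum with $c$. The *drift* of a process is its conditional expected increment. By the strong law for martingales, a process with bounded increments almost surely differs from the sum of its drifts by $o(t)$. We use this without comment.

A *net* with $d$ places is a finite set of transitions $(u,v)\in\mathbb N^d\times\mathbb N^d$ with positive rational weights. The transition $(u,v)$ is enabled in a marking $x\geq u$ and leads to $x-u+v$. An enabled transition is chosen with probability proportional to its weight. The net is *strongly connected* if this Markov chain is irreducible on $\mathbb N^d$, and *ergodic* if it is also positive recurrent. Reading the weights as continuous-time rates does not affect ergodicity.

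A *walk with threshold $c\geq1$* is a Markov kernel $P$ on $\mathbb N^d$ with rational probabilities and bounded jumps such that $P(x,x+j)$ depends only on $j$ and $x\wedge c$. It is *monotone* if $P(x,x+j)>0$ and $x'\geq x$ imply $P(x',x'+j)>0$.

**Lemma 1.** *Every monotone walk on $\mathbb N^d$ is the Markov chain of an effectively constructible net with $d$ places.*

*Proof.* Let $p$ be the least positive probability of the walk, and take an integer $\Lambda>2^d/p$. For $u\in\{0,\dots,c\}^d$ put
$$a_j(u)=\Lambda^{|u|}P(u,u+j),\qquad \omega_j(u)=\sum_{e\in\{0,1\}^d,\ e\leq u}(-1)^{|e|}a_j(u-e).$$
If $a_j(u)=0$, all terms of the sum vanish by monotonicity. Otherwise $\omega_j(u)\geq\Lambda^{|u|}(p-2^d/\Lambda)>0$, and we include the transition $(u,u+j)$ with weight $\omega_j(u)$. By telescoping, the transitions with effect $j$ enabled in $x$ have total weight $a_j(x\wedge c)$. Normalising gives $P$. ∎

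We often let a coordinate make a *unit step with mean $e$*, where $|e|\leq1/2$. From a positive value, this means a change by $+1,-1,0$ with probabilities $\frac13+\frac e2,\ \frac13-\frac e2,\ \frac13$. From zero, it means a change by $+1,0$ with probabilities $e,\ 1-e$, and we then require $e>0$.

Every walk extends to the compact space $(\mathbb N\cup\{\infty\})^d$ by putting $\infty+j=\infty$. A *face* consists of the points with a prescribed set of infinite coordinates. Each face is closed under transitions. The *limit points* of a run $(X_t)$ are the weak limit points of its empirical distributions $\frac1t\sum_{s<t}\delta_{X_s}$. If there is only one, we call it the *limit law*. In that case $F$ exists and can be read off from it.

The next lemma collects standard facts. Proofs of Lemmas 2 and 3 are in the Appendix.

**Lemma 2.**

*(a) For a strongly connected net, each face carries at most one invariant probability, and this has full support in the face. Almost surely, every limit point is a convex combination of these probabilities.*

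*(b) Let $V_t\geq0$ have constant $V_0$, bounded increments, and drift at most $-\delta<0$ whenever $V_t\geq c$. Then there are $\eta,C>0$ and $\kappa<1$ with $\mathbb E[e^{\eta V_{t+s}}\mid\mathcal F_t]\leq\kappa^se^{\eta V_t}+C$. Almost surely, $V_t=O(\log t)$ and $\sum_{s<t}V_s=O(t)$.*

*(c) A net is not ergodic if there is an unbounded function $V\geq0$ on its markings with bounded increments and non-negative drift.*

*(d) Let $M_t$ be a martingale with bounded increments and with conditional variances bounded away from zero. Almost surely, $\{t:M_t>k\}$ has upper density one for every $k$.*

A pVASS in the sense of [4] has control states and weighted rules that change each counter by at most one. A rule is enabled if it keeps the counters non-negative.

**Lemma 3.** *A net $\mathcal N$ with $d$ places given by Lemma 1 can be effectively translated into a $d$-counter pVASS $\mathcal A$ whose runs contain the runs of $\mathcal N$ as subsequences. Strong connectivity and ergodicity, on the reachable configurations, are unchanged. Almost surely:*

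- *if the run of $\mathcal N$ has a limit law, then $F_{\mathcal A}$ exists and is determined by it;*
- *if $F_{\mathcal A}$ exists, then $F_{\mathcal N}$ exists and is a computable function of $F_{\mathcal A}$.*

A *machine* is a deterministic two-counter Minsky machine [16] that starts with empty counters. It either diverges, or accepts or rejects with empty counters. Divergence is undecidable, and no algorithm that always halts separates accepting from rejecting machines.

## III. Results for two-place nets

This section proves the following theorem.

**Theorem 1.** *From a machine one can construct an ergodic net with two places and a finitely supported function $w:\mathbb N^2\to\mathbb Q$ with the following property. If $\pi$ is the stationary distribution, then $\sum_x\pi(x)w(x)$ is positive, negative or zero according as the machine accepts, rejects or diverges.*

Section IV needs a more detailed statement, with two versions of the walk.

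**Proposition 1.** *From a machine one can compute integers $\rho\geq18$ and $c$, monotone walks $P^-,P^+$ on $\mathbb N^2$ with threshold $c$, a point $x_*\in[0,c)^2$, and a function $w:\mathbb N^2\to\mathbb Q\cap[-2,2]$ vanishing outside $[0,c)^2$, such that:*

1. *At each $x$, the two walks have the same possible jumps. These have norm at most $3\rho$ and include every $j$ with $\|j\|\leq1$ and $x+j\geq0$.*
2. *The drift vectors $d^\pm(x)$ satisfy $d_1^-\leq-\rho/2$ if $x_1\geq c$, and $d_2^\pm\leq-\rho/2$ if $x_2\geq c$. Moreover, $\rho/3\leq d_1^+\leq6\rho/5$ everywhere.*
3. *There are a function $f:\mathbb N^2\to[-1,1]$ and a number $\lambda$ with*
$$P^\pm f-f=w-\lambda\mathbf 1_{\{x_*\}}.\tag{1}$$
*The number $\lambda$ is positive, negative or zero according as the machine accepts, rejects or diverges.*

Note that $f$ and $\lambda$ are not computed.

*Proof of Theorem 1.* The walk $P^-$ is a strongly connected net by Lemma 1. By Lemma 2(b), applied to both coordinates, its limit points are concentrated on $\mathbb N^2$. So it is ergodic by Lemma 2(a). Integrating (1) gives $\sum_x\pi(x)w(x)=\lambda\pi(x_*)$, and $\pi(x_*)>0$. ∎

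We now fix a machine and prove Proposition 1.

### A. The function $f$

Encode the counter values $(\alpha,\beta)$ by $n=49\cdot2^\alpha3^\beta$. Each instruction then either multiplies $n$ by some $k\in\{2,3\}$, or tests divisibility by $k$ and divides if possible.

We execute the instructions by a *sweeping program* with a finite state set $S$ and configurations $(s,a)\in S\times\mathbb N^2$. The states acc and rej are terminal. Every other state $s$ has a direction
$$v_s\in D=\{\pm(1,-1),\ \pm(2,-1),\ \pm(3,-1)\}.$$
If $a+v_s\geq0$, the successor of $(s,a)$ is $(s,a+v_s)$. Otherwise it is $(s',a)$, where $s'$ is determined by $s$ and $a\wedge3$.

Each instruction starts at $a=(n,0)$ and takes two sweeps. Multiplication uses the direction $(-1,1)$ and then $(k,-1)$. A test uses $(-k,1)$ and reads the remainder. It then uses $(1,-1)$ if the remainder is zero, and $(k,-1)$ otherwise. The program starts in $(s_0,(49,0))$ with $s_0$ non-terminal. If it halts, it does so with $a=(49,0)$.

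Put
$$M=2|S|+1,\qquad\rho=6M,\qquad c=70M,\qquad\varepsilon=\frac1{100(4\rho+1)^2}.$$
Let $\mathrm{val}(s,a)$ be $\varepsilon^t$ if $(s,a)$ reaches $(\mathrm{acc},(49,0))$ after $t\geq0$ steps. Let it be $-\varepsilon^t$ if $(s,a)$ reaches $(\mathrm{rej},(49,0))$ after $t$ steps, and $0$ otherwise. The value of a non-terminal configuration is $\varepsilon$ times the value of its successor.

Number the pairs $(s,\sigma)\in S\times\{\pm1\}$ by $\langle s,\sigma\rangle\in\{1,\dots,M-1\}$, and define
$$f\big(Ma+\langle s,\sigma\rangle(1,1)\big)=\sigma(-1)^{a_2}\,\mathrm{val}(s,a).$$
Put $f=0$ at all other points. In particular, $f(x)=0$ if $M$ divides a coordinate of $x$. Let
$$x_*=M(49,0)+\langle s_0,1\rangle(1,1),\qquad \lambda=f(x_*).$$
Then $\lambda$ has the required sign.

Write $f=f_0+f_1$, where $f_0$ is the part belonging to the terminal states. The function $f_0$ is known explicitly. It is supported on four points of $[0,50M)\times[0,M)$.

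**Lemma 4.** *The function $f$ vanishes on the corner $C_0=[0,12M)\times[0,6M)$.*

*Proof.* A configuration encoded in $C_0$ has $a_1+a_2\leq16$. If it is terminal, its value is zero. Otherwise, note that a first sweep does not increase $a_1+a_2$, and a second sweep at most triples it. So the current instruction ends at some $(n,0)$ with $n\leq48$. Multiplications and exact divisions by $2$ and $3$ never turn such an $n$ into $49$. ∎

### B. Distributions that average $f_1$ to zero

Let $\xi_v$, for $v\in D$, be independent $\{0,1\}$-valued variables with $\mathcal P(\xi_v=1)=\varepsilon/(1+\varepsilon)$. Let $K_u$ be the law of
$$u+M\sum_{v\in D}\xi_vv.$$
It has mean $u$ and gives mass at least $1-6\varepsilon$ to $u$. Its support lies in $u+[-6M,6M]\times[-3M,3M]$ and contains $u\pm(6M,-3M)$. Call $u$ *admissible* if $u\geq(6M,3M)$, so that $K_u$ is supported in $\mathbb N^2$.

**Lemma 5.** *If $u$ is admissible, then $K_uf_1=0$.*

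*Proof.* Let $s$ be non-terminal, and let $h$ be the part of $f$ belonging to $(s,\sigma)$. A move in direction $v_s$ changes the parity of $a_2$. Hence
$$h(y)+\varepsilon h(y+Mv_s)=0\qquad\text{whenever } y,\ y+Mv_s\in\mathbb N^2.$$
Conditioning on all $\xi_v$ with $v\neq v_s$ gives $K_uh=0$. Now sum over $(s,\sigma)$. ∎

Thus one distribution works for all control states at once. This is why the walk will not need to know the state away from the axes.

For $x\in\mathbb N^2$, let $\nu_x$ be the uniform average of the following distributions:

- $K_u$, for all admissible $u$ with $\|u-x\|\leq2\rho$;
- the point masses at all $y\in C_0$ with $\|y-x\|\leq\rho$.

Lemmas 4 and 5 give $\nu_xf_1=0$.

We also have $\nu_x(y)>0$ for every $y\in\mathbb N^2$ with $\|y-x\|\leq\rho$. Indeed, if $y\notin C_0$, then one of the two points $u=y\pm(6M,-3M)$ is admissible. It satisfies $\|u-x\|\leq 2\rho$ and $K_u(y)>0$.

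The kernel $\nu$ is a walk with threshold $3\rho\leq c$ and jumps of norm at most $3\rho$. It is monotone, because all feasible jumps of norm at most $\rho$ are possible and the admissible points form an upward-closed set.

### C. The walks

We define $P^\pm(x,\cdot)$ with the same support as $\nu_x$. This gives monotonicity and item 1 of Proposition 1. Put
$$b^\pm=(\pm\rho,-\rho),\qquad w(x)=\tfrac1{10}\nu_xf_0-f_0(x).$$
Then $|w|\leq2$, and $w$ vanishes outside $[0,c)^2$ because $50M+3\rho\leq c$.

*Interior points.* For $x\geq(c,c)$ let
$$P^\pm(x,\cdot)=\tfrac9{10}K_{x+b^\pm}+\tfrac1{10}\nu_x+\delta_x-K_x.$$
The total mass is one. For $y\neq x$ in the support of $K_x$,
$$K_x(y)\leq6\varepsilon<\frac{1-6\varepsilon}{10(4\rho+1)^2}\leq\tfrac1{10}\nu_x(y).$$
So this is a probability distribution with the required support. Its drift is $\frac9{10}b^\pm$. Its support misses that of $f_0$, so Lemma 5 gives $P^\pm f(x)=f(x)$. This is (1).

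*Boundary points.* Suppose that some coordinate of $x$ is less than $c$. We define jumps $j^\pm$ and $j$, of norm at most $\rho$, that depend only on $x\wedge c$.

If $x_i\geq c$, put $j_i^\pm=b_i^\pm$. If $x_i<c$, choose $j_i^\pm\in(5M,6M]$ so that $M$ divides $x_i+j_i^\pm$. Then $f(x+j^\pm)=0$.

To define $j$, take the least $i$ with $x_i<c$, and let $r=x_i\bmod M$. Put $j=j^\pm$ in the following three cases:

- $r$ is not of the form $\langle s,\sigma\rangle$ with $s$ non-terminal;
- both coordinates are less than $c$ and $x_1\not\equiv x_2\pmod M$;
- $x=x_*$.

Otherwise let $r=\langle s,\sigma\rangle$ and $a=\lfloor x/M\rfloor$. Let $(s',a')$ be the successor of $(s,a)$, and put
$$\sigma'=\sigma(-1)^{a_2'-a_2},\qquad j=M(a'-a)+\big(\langle s',\sigma'\rangle-r\big)(1,1).$$
This depends only on $r$ and $a\wedge3$. It has norm less than $4M$, and $x+j\geq0$.

For $x\neq x_*$ we have
$$f_1(x)=\varepsilon f(x+j).\tag{2}$$
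If $x$ encodes a non-terminal configuration, this is the recursion for val. In all other cases both sides vanish. Here we use that the last formula for $j$ preserves $x_1-x_2$ modulo $M$.

Now let
$$P^\pm(x,\cdot)=\big(\tfrac9{10}-\varepsilon\big)\delta_{x+j^\pm}+\varepsilon\,\delta_{x+j}+\tfrac1{10}\nu_x.$$
For $x\neq x_*$, equation (2) gives $P^\pm f(x)=f_1(x)+\frac1{10}\nu_xf_0$. At $x_*$ the term $f_1(x_*)=\lambda$ is missing. This proves (1).

The last two summands contribute at most $(\varepsilon+0.3)\rho$ in absolute value to each coordinate of the drift. Since $\varepsilon<0.01$, item 2 follows from the definition of $j^\pm$. This completes the proof of Proposition 1. ∎

## IV. Results for three-place nets

A third place turns the sign of $\lambda$ into a qualitative property of the runs.

**Theorem 2.** *From a machine one can construct strongly connected nets $\mathcal N_1,\mathcal N_2$ with three places such that $\mathcal N_1$ is ergodic if and only if the machine rejects. Moreover, the following holds almost surely in $\mathcal N_2$, from every initial marking.*

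- *If the machine accepts, the run has a deterministic limit law, and the third place is empty with frequency $0$.*
- *If the machine rejects, the run has a deterministic limit law, and the third place is empty with frequency greater than $1/4$.*
- *If the machine diverges, then $F=\bot$.*

We keep the notation of Proposition 1, write markings as $(x,z)\in\mathbb N^2\times\mathbb N$, and put $J=10\rho$. In both nets, $x$ and $z$ move independently given the current marking, and $z$ makes unit steps. By item 1, the resulting walks are monotone and irreducible. So they are strongly connected nets by Lemma 1. Let $\pi$ be the stationary distribution of $P^-$, and put $\mu_3=\pi\otimes\delta_\infty$.

*Proof for $\mathcal N_1$.* Let $x$ move by $P^-$. Let the step of $z$ have mean $w(x)/J$ if $z>0$, and mean $1/2$ if $z=0$. By (1), the function $H=Jz-f(x)$ has drift $\lambda\mathbf 1[x=x_*]$ whenever $z>0$.

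If $\lambda\geq0$, then $\max(H-1,0)$ has non-negative drift, so the net is not ergodic by Lemma 2(c).

Suppose that $\lambda<0$ and that the net is not ergodic. Since $x$ is ergodic, Lemma 2(a) shows that the limit law is $\mu_3$. Then $H_t/t\to\lambda\pi(x_*)<0$, which contradicts $H\geq-1$. ∎

*Proof for $\mathcal N_2$.* Let $x$ move by $P^+$ if $z=0$, and by $P^-$ if $z>0$. Let the step of $z$ have mean
$$\big(d_1^\pm(x)+w(x)\big)/J,$$
with the corresponding sign. This is at most $1/2$ in absolute value, and it is positive at $z=0$. By (1), the function
$$H=Jz-x_1-f(x)$$
has drift $\lambda\mathbf 1[x=x_*]$ in *every* marking. Let $B$ bound its increments. The increments $0$ and $J$ both have probability bounded away from zero. So Lemma 2(d) applies to the martingale part of $H$.

*Possible limit points.* If $\min(x_1,Jz)\geq c$, then both $x_1$ and $Jz$ have drift $d_1^-\leq-\rho/2$. Thus Lemma 2(b) applies to $\min(x_1,Jz)$, and it also applies to $x_2$. Every limit point is therefore concentrated on the three faces
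$$\mathbb N^3,\qquad\Phi_1=\{\infty\}\times\mathbb N^2,\qquad\Phi_3=\mathbb N^2\times\{\infty\}.$$

The function $\max(-H-c-1,0)$ is positive only where $x\neq x_*$, so it has non-negative drift. By Lemma 2(c), the face $\mathbb N^3$ carries no invariant probability. Hence every limit point is a convex combination of $\mu_3$ and the invariant probability $\mu_1$ of $\Phi_1$, if the latter exists. The function $H$ tends to $-\infty$ at the points of $\Phi_1$ and to $+\infty$ at those of $\Phi_3$. In particular, the times with $|H|\leq B$ have density zero.

Suppose that $\mu_1$ is a limit point, and put $p=\mu_1(z=0)$. Since $z_t\geq0$, the mean drift of $z$ under $\mu_1$ is non-negative. Therefore $\frac65\rho p-\frac12\rho(1-p)\geq0$, which gives
$$\mu_1(z=0)\geq5/17>1/4.\tag{3}$$

*Case $\lambda=0$.* Now $H$ is a martingale. By Lemma 2(d), both $\{t:H_t>0\}$ and $\{t:H_t<0\}$ have upper density one. So both $\mu_3$ and $\mu_1$ are limit points. By (3), the frequency of $z=0$ does not converge, and $F=\bot$.

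*Case $\lambda<0$.* The drift of $\max(H,0)$ is at most
$$\lambda\mathbf 1[x=x_*,\ H>B]+B\,\mathbf 1[|H|\leq B].$$
This process is non-negative, so the times with $x=x_*$ and $H>B$ have density zero. Since $\mu_3(x_*,\infty)>0$, no limit point gives mass to $\Phi_3$. The limit law is $\mu_1$, and (3) applies.

*Case $\lambda>0$.* Now $H$ dominates its martingale part. By Lemma 2(d), $\mu_3$ is a limit point. So for every $k$, the run visits markings with $x=0$ and $z\geq k$ infinitely often.

Consider the auxiliary walk on $\mathbb N^2\times\mathbb Z$ that always uses the rule for $z>0$. In it, $H_t/t\to\lambda\pi(x_*)>0$, and hence $z_t\to\infty$. Consequently there is a $k$ such that, from $x=0$ and $z\geq k$, the original walk has $z_t\to\infty$ with probability at least $1/2$. By Lévy's zero-one law, $z_t\to\infty$ almost surely. The limit law is $\mu_3$. ∎

**Corollary 1.** *For strongly connected nets with three places:*

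1. *Ergodicity is undecidable.*
2. *It is undecidable whether $\mathcal P(F=\bot)$ is $0$ or $1$, even when it is known to be one of these.*
3. *No algorithm halts on all inputs and approximates $F$ up to absolute error $1/40$ whenever $F$ is almost surely a constant vector.*

*The same holds for three-counter pVASS, with the error in item 3 given as part of the input.*

*Proof.* Items 1 and 2 are immediate from Theorem 2. An algorithm as in item 3 would give the total frequency of the four patterns with $z=0$ up to error $1/10$. Comparing the result with $1/8$ would separate accepting from rejecting machines. For pVASS, apply Lemma 3. ∎

In $\mathcal N_1$, the mean drift of the third place under $\mu_3$ is $\lambda\pi(x_*)/J$. So the test for a vanishing mean drift, on which the stability condition of [4] is based, also becomes undecidable with three counters.

## V. Results for eight-place nets

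We now turn to the question of discreteness.

**Theorem 3.** *There is a strongly connected net with eight places in which, from every initial marking, almost every run has a limit law, and $\mathcal P(F=v)=0$ for every vector $v$. Consequently, there is an eight-counter pVASS whose pattern frequency vector exists almost surely and has no atoms.*

The second sentence follows from the first by Lemma 3. By strong connectivity, it suffices to consider runs from the empty marking.

### A. The net

The net consists of a *clock* $Y\in\mathbb N^2$ and two *rotors* $a,a'\in\mathbb N^3$. The clock moves by itself. Away from the axes it is a simple random walk. On an axis it moves towards the origin, away from the origin, and off the axis with probabilities $18/26$, $1/26$ and $7/26$. From the origin it moves to either neighbour with probability $1/2$.

We use the following special case of the main theorem of [5]. Consider an irreducible nearest-neighbour walk in the quadrant that is a simple random walk in the interior and homogeneous along each axis. Suppose that its drift on each axis is tilted from the inward normal towards the origin by an angle $\varphi\in(0,\pi/2)$. Then, from distant starting points, the time to reach a fixed ball of radius at least $2$ about the origin has tail $t^{-2\varphi/\pi+o(1)}$.

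It follows that the return time $\tau$ of the clock to the origin satisfies
$$\mathcal P(\tau>t)=t^{-\gamma+o(1)},\qquad\gamma=\tfrac2\pi\arctan\tfrac{17}7\in(0.75,\,0.752).\tag{4}$$
For the lower bound, an excursion reaches a distant point with positive probability. For the upper bound, $\tau$ is a sum of return times to the ball, and the number of terms has a geometric tail. Subadditivity of $t\mapsto t^\beta$ then gives $\mathbb E\tau^\beta<\infty$ for every $\beta<\gamma$.

Put $\sigma=\mathbf 1[Y=0]$, $\zeta^i=\mathbf 1[a_i=0]$ and $\delta=1/12$, with indices modulo $3$. The coordinate $a_i$ makes a unit step with mean
$$\delta\big(-1+2\zeta^i+(4+\sigma)\zeta^{i+1}\big).\tag{5}$$
The rotor $a'$ follows the same rule with the same clock. Given the current marking, the clock and the six rotor coordinates move independently. This is a monotone walk with threshold $1$. It is irreducible, because each rotor coordinate can also stay unchanged. Lemma 1 turns it into a net.

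Intuitively, each rotor passes its tokens around its three places. The number of tokens has no trend, except when the clock is at the origin.

### B. Radius and phase

All asymptotic statements about runs below hold almost surely, with random constants. We write $\tilde O(t^b)$ for a quantity that is $O(t^{b+\epsilon})$ for every $\epsilon>0$. Drifts and martingales refer to the filtration $\mathcal G_t$ generated by the *entire* run of the clock and by the rotors up to time $t$.

We use two consequences of Azuma's inequality and the Borel–Cantelli lemma.

- For large $t$, a martingale with bounded increments changes by at most $\sqrt k\log t$ in any $k$ consecutive steps before time $2t$.
- If the increment of a martingale at time $s$ has a predictable bound $\tilde O(s^{-\gamma})$, then the martingale varies by $\tilde O(t^{1/2-\gamma})$ after time $t$. To see this, discard the increments whose bound exceeds $s^{-\gamma+\epsilon}$ and sum over dyadic intervals.

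Let $0=S_1<S_2<\cdots$ be the visits of the clock to the origin, and let $\ell_t$ count those up to time $t$. By (4), $S_k=k^{1/\gamma+o(1)}$. The upper bound follows from the moments of $\tau$, and the lower bound from the largest of the first $k-1$ gaps. Hence
$$n_t:=\delta\ell_t/2=t^{\gamma+o(1)}.$$

For the rotor $a$, put $u=\min_i a_i$ and $\zeta=\mathbf 1[u=0]$. Its *radius* is
$$r=a_1+a_2+a_3-3u=\max_i\,(a_1+a_2+a_3-3a_i).$$
Its *gap* is the difference between its two smallest coordinates. A time is *regular* if the gap is at least $3$. When $u>0$, the drift of $u$ is at most $-\delta$. So Lemma 2(b) applies, and $u_t=O(\log t)$.

At a regular time, the same coordinate $a_i$ is the unique minimum before and after the step. By (5), the drifts are then
$$u:\ \delta(2\zeta-1),\qquad r:\ \delta\sigma\zeta,\qquad a_{i-1}-a_i:\ \delta(2+\sigma)\zeta.\tag{6}$$
In particular, at regular times $u$ follows a fixed aperiodic birth-and-death chain $\Xi$. Its stationary drift is zero, so its stationary probability of $0$ is $1/2$. It has an exponential Lyapunov function, so $|\Xi^h(y,0)-\frac12|\leq Ce^{\eta y}\kappa^h$ for some $C,\eta>0$ and $\kappa<1$.

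**Lemma 6.** *The number of irregular times up to $t$ is $\tilde O(t^{1-\gamma})$. Moreover,*
$$\Gamma_t:=\sum_{s<t}\sigma_s\big(\zeta_s-\tfrac12\big)=\tilde O(t^{\gamma/2}),\qquad r_t=n_t+W_t+\tilde O(t^{\gamma/2}),\tag{7}$$
*where $W$ is a martingale with bounded increments and with conditional variances bounded away from zero.*

*Proof.* Let $W$ be the martingale part of $r$. The variance bound holds because the rotor can stay unchanged, and can also increase just one largest coordinate.

The drift of $r$ is always at least $\delta\sigma\zeta$. Indeed, it is at least the drift of any linear form that attains the maximum in the definition of $r$. With no zero coordinate, this drift is $0$. With one zero coordinate, it is $\delta\sigma$. If exactly $a_{i-1}$ and $a_i$ vanish, the $i$-th form has drift $\delta(6+2\sigma)$. At $a=0$, the radius becomes positive with probability greater than $1/2$. Hence
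$$r_t=\delta\sum_{s<t}\sigma_s\zeta_s+W_t+I_t,\tag{8}$$
where $I$ is non-decreasing, has bounded increments, and grows only at irregular times.

*A lower bound on the radius.* Put $h=\lfloor\log^2t\rfloor$. Then
$$\sum_{h\leq s<t}\sigma_s\big(\zeta_s-\mathbb E[\zeta_s\mid\mathcal G_{s-h}]\big)=\tilde O(t^{\gamma/2}).\tag{9}$$
Indeed, each residue class of $s$ modulo $h$ gives a martingale with at most $\ell_t$ non-zero increments. Their positions are known at time $0$, so Azuma's inequality applies.

By Lemma 2(b) and $u_{s-h}=O(\log t)$, there is a constant $k$ such that $\mathcal P(u_{s-k}\leq k\mid\mathcal G_{s-h})\geq1/2$ for large $t$. With probability bounded away from zero, a smallest coordinate then moves to zero and stays there until time $s$. So the conditional expectations in (9) are bounded away from zero. Since $W_t=\tilde O(t^{1/2})$, equation (8) gives $r_t\geq t^{\gamma-o(1)}$.

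*Small gaps are rare.* Call $s\leq t$ *bad* if the gap at time $s$ is less than $3\log^2t$. Fix a small $\epsilon>0$, let $t$ be large, and let $s\geq t^{0.1}$ be bad. Two coordinates are then $O(\log^2t)$. By cyclic symmetry, assume that the third is $a_2\geq s^{\gamma-o(1)}$.

For the next $s^{\gamma-\epsilon}$ steps, $a_2$ exceeds both other coordinates by more than $3\log^2t$. During these steps, (5) shows that $a_3-2a_1$ has drift
$$\delta(1+2\zeta^3+\sigma\zeta^1)\geq\delta.$$
After the first $\log^3t$ of them, we therefore have $a_3-2a_1\geq3\log^2t$ throughout. So this window contains $O(\log^3t)$ bad times. The bad times in $[T,2T]$ are covered by $O(T^{1-\gamma+\epsilon})$ such windows. Thus there are $\tilde O(t^{1-\gamma})$ bad times, and they include the irregular ones.

*Conclusion.* If $s-h$ is not bad, then the next $h$ steps are regular. In that case
$$\mathbb E[\zeta_s\mid\mathcal G_{s-h}]=\Xi^h(u_{s-h},0)=\tfrac12+O(1/t).$$
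Since $1-\gamma<\gamma/2$, equation (9) gives the bound on $\Gamma_t$. Equation (8) then gives the formula for $r_t$. ∎

For $r>0$, define the *phase* $\theta\in\mathbb R/3\mathbb Z$ by
$$\theta=i+\frac{a_{i-1}-a_i}{r}\qquad\text{if }a_i=u.$$
The formulas agree when two coordinates are minimal, and $\theta$ changes by $O(1/r)$ in one step. We lift $\theta_t$ to an adapted real-valued process by always taking a nearest lift, leaving it unchanged when $r=0$. Let $g(\theta)=1-\{\theta\}$, where $\{\theta\}$ is the fractional part.

**Lemma 7.** *Uniformly in $t'\geq t$,*
$$\theta_{t'}-\theta_t=\sum_{t\leq s<t'}\frac\delta{r_s}+\sum_{t\leq s<t'}\frac{\delta\sigma_s\zeta_sg(\theta_s)}{r_s}+\tilde O(t^{1/2-\gamma}).\tag{10}$$

*Proof.* By (6) and Taylor's formula, the drift of $\theta$ at a regular time is
$$\frac{\delta\zeta(2+\sigma g(\theta))}{r}+O(r^{-2}).$$
The martingale part of $\theta$ contributes $\tilde O(t^{1/2-\gamma})$. The terms $O(r^{-2})$ contribute $\tilde O(t^{1-2\gamma})$. So do the irregular times, by Lemma 6.

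It remains to replace $2\delta\zeta_s/r_s$ by $\delta/r_s$. At regular times, the difference is the drift of $u$ divided by $r_s$. Up to errors of the kinds just estimated, its sum is $\sum_s(u_{s+1}-u_s)/r_s$. Summation by parts and $u_s=O(\log s)$ bound this by $\tilde O(t^{1-2\gamma})$. ∎

The next lemma is the main estimate. It says that the visits of the clock to the origin are evenly spread over the phases, so that they advance both rotors by the same amount.

**Lemma 8.** *Uniformly in $t'\geq t$, the second sum in (10) equals*
$$\sum_{t\leq s<t'}\frac{\delta\sigma_s}{4n_s}+O(t^{-0.01}).$$

*Proof.* By (7), replacing $r_s$ by $n_s$ costs $\tilde O(t^{1/2-\gamma})$.

Next we replace $\zeta_s$ by $1/2$. The value $g(\theta_s)$ changes by $O(1/r_s)$ at regular times, and by at most $1$ at other times. So $g(\theta_s)/n_s$ has total variation $\tilde O(T^{1-2\gamma})$ on $[T,2T]$. Summation by parts against $\Gamma$ bounds the cost by $\tilde O(t^{1-3\gamma/2})=O(t^{-1/8})$.

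Since $n_{S_k}=\delta k/2$ and $0.015\gamma>0.01$, it now suffices to prove
$$\sup_{m'\geq m}\Big|\sum_{k=m}^{m'}\frac{g(\theta_{S_k})-\frac12}{k}\Big|=O(m^{-0.015}).\tag{11}$$

Partition the indices into consecutive blocks $[k,k+K)$ with $K=\lceil k^{0.8}\rceil$. Call a block *long* if $S_{k+K}-S_k>k^{1.1}$. For a long block put $D_k=1$. For any other block, let $D_k$ be the discrepancy modulo $1$ of the points
$$y_j=2(S_{k+j}-S_k)/k,\qquad0\leq j<K.$$
This is the supremum, over all arcs, of the absolute difference between the proportion of points in the arc and its length. We claim that $\mathbb ED_k=O(k^{-0.02})$.

By Markov's inequality and (4), a block is long with probability at most
$$K\,\mathbb E[\min(\tau,k^{1.1})]/k^{1.1}=O(k^{-0.025}).$$
Put $\phi(y)=\mathbb Ee^{2\pi \mathrm i y\tau}$. As $y\downarrow0$, (4) gives
$$|1-\phi(y)|\geq8y^2\,\mathbb E\big[\tau^2;\ \tau\leq1/(2y)\big]\geq y^{\gamma+o(1)}.$$
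For the last inequality, restrict the expectation to $\tau>y^{-1+\epsilon}$. The gaps of $(S_k)$ are independent copies of $\tau$. Expanding the square and summing geometric series gives, for $1\leq q\leq k^{0.1}$,
$$\mathbb E\Big|\frac1K\sum_{j<K}e^{2\pi \mathrm i qy_j}\Big|^2\leq\frac1K\Big(1+\frac4{|1-\phi(2q/k)|}\Big)=O(k^{-0.048}).$$
The Erdős–Turán inequality [14] bounds the discrepancy by a constant times
$$k^{-0.1}+\sum_{q\leq k^{0.1}}\frac1q\Big|\frac1K\sum_{j<K}e^{2\pi \mathrm i qy_j}\Big|.$$
This proves the claim.

Consider a block that is not long. For $S_k\leq s\leq S_{k+K}$, equation (7) gives $r_s=\delta k/2+O(k^{0.8})$, because $1/(2\gamma)<0.8$. Hence $\delta/r_s=2/k+O(k^{-1.2})$. Within the block, the second sum in (10) is $O(K/k)$. Lemma 7 therefore gives
$$\theta_{S_{k+j}}=\theta_{S_k}+y_j+O(k^{-0.1}).$$

So in every block, the phases have discrepancy $O(D_k+k^{-0.1})$ modulo $1$. The function $g$ has mean $1/2$ and bounded variation. By Koksma's inequality [14], its average over these phases is $\frac12+O(D_k+k^{-0.1})$.

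A complete block thus contributes $O\big(\frac Kk(D_k+k^{-0.1})\big)$ to (11), and an incomplete block contributes $O(k^{-0.2})$. By the claim,
$$\sum_{\text{blocks}}k^{0.015}\,\frac Kk\,(D_k+k^{-0.1})$$
has finite expectation. It is therefore finite almost surely, and (11) follows. ∎

### C. The phase difference

Primed symbols refer to the second rotor. Put $\Delta_t=\theta_t-\theta_t'$.

**Lemma 9.** *Almost surely, $\Delta_t$ converges to a limit $\Delta$. The distribution of $\Delta$ has no atoms.*

*Proof.* Put $Z=W'-W$. By (7),
$$\frac1{r_s}-\frac1{r_s'}=\frac{Z_s}{n_s^2}+\tilde O\big(s^{-3\gamma/2}+s^{1-3\gamma}\big).$$
Lemmas 7 and 8 therefore give
$$\Delta_{t'}-\Delta_t=\delta\sum_{t\leq s<t'}\frac{Z_s}{n_s^2}+O(t^{-0.01}).$$
The summands are $\tilde O(s^{1/2-2\gamma})$. Since $\gamma>3/4$, the limit $\Delta$ exists.

Put $b_s=\delta\sum_{m\geq s}n_m^{-2}=s^{1-2\gamma+o(1)}$. These numbers are $\mathcal G_0$-measurable. Summation by parts gives
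$$\Delta=\Delta_t+b_tZ_t+R_t+O(t^{-0.01}),\qquad R_t=\sum_{s>t}b_s(Z_s-Z_{s-1}).\tag{12}$$
Let $B_t^2=\sum_{s>t}b_s^2=t^{3-4\gamma+o(1)}$. Since $\gamma<0.752$, eventually $B_t\geq t^{-0.005}$. So the error in (12) is $o(B_t)$.

The martingale $Z$ has bounded increments. Its conditional variances are bounded away from zero, because the rotors step independently. Conditionally on $\mathcal G_t$, the variable $R_t$ thus has mean zero and second moment at least $c_1B_t^2$. By Azuma's inequality, its fourth moment is at most $c_2B_t^4$. Here $c_1,c_2>0$ are deterministic.

Apply the Paley–Zygmund inequality to $(R_t-y)^2$. It gives a deterministic $c_3>0$ such that, for every $\mathcal G_t$-measurable $y$,
$$\mathcal P\big(|R_t-y|\geq c_3B_t\mid\mathcal G_t\big)\geq c_3.\tag{13}$$

Fix $v\in\mathbb R$. Let $E_T$ be the event that $|R_t-(v-\Delta_t-b_tZ_t)|<c_3B_t$ for all $t\geq T$. By (13), $\mathcal P(E_T\mid\mathcal G_t)\leq1-c_3$ for all $t\geq T$. Lévy's zero-one law gives $\mathcal P(E_T)=0$. By (12), the event $\{\Delta=v\}$ is contained in $\bigcup_TE_T$ up to a null set. ∎

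*Proof of Theorem 3.* Since $\mathbb E\tau=\infty$, the strong law for truncations of $\tau$ shows that, for each $\epsilon>0$, eventually $S_{k+\lceil\epsilon k\rceil}-S_{k+1}>2k$. Hence $\ell_s=(1+o(1))\ell_t$ throughout the window $t\leq s\leq t+3n_t/\delta$. By (7) and (10),
$$\theta_s-\theta_t=\delta(s-t)/n_t+o(1)$$
uniformly in this window. So the phase makes one full turn at asymptotically constant speed, in time $o(t)$. Concatenating such windows shows that $(\theta_t)$ is equidistributed in $\mathbb R/3\mathbb Z$.

By Lemmas 6 and 9, the times at which $a_i$ and $a_j'$ are the unique minima of their rotors therefore have density
$$p_{ij}=\tfrac13\max\big(0,\ 1-\operatorname{dist}(\Delta+j-i,\,3\mathbb Z)\big).$$

Now consider a limit point of the run. The clock is null recurrent. If exactly one clock coordinate is infinite, the other performs a null recurrent reflected walk. By Lemma 2(a), the limit point is concentrated on $Y=(\infty,\infty)$.

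Each rotor has at least one finite coordinate under the limit point, by Lemma 2(b). It has at most one, because the bad times in the proof of Lemma 6 have density zero. This leaves nine faces, indexed by $(i,j)$. The face $(i,j)$ has mass $p_{ij}$, and its invariant probability is the stationary law of two independent copies of $\Xi$. Hence the limit point is unique.

The pattern in which exactly $a_i$ and $a_j'$ are zero has frequency $p_{ij}/4$. These nine numbers determine $\Delta$ modulo $3$. By Lemma 9, $F$ has no atoms. ∎

## VI. Some notes on the three-counter conjecture

Consider the pVASS in Figure 2 of [4], observed at its visits to the central control state. It is the net with the following transitions, where $e_i$ are the unit vectors and indices are taken modulo $3$:

- $(0,\,2e_i)$, with weight $P$;
- $(e_i+e_{i+1},\,3e_{i+1})$, with weight $Q$;
- $(e_1+e_2+e_3,\,0)$, with weight $R$.

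The conjecture in [4] is that, for suitable weights, $F=\bot$ almost surely, and that this persists under small perturbations.

**Theorem 4.** *If $R>2P+Q$, then $F=\bot$ almost surely, from every initial configuration. This remains true if each of the seven weights is changed by at most a sufficiently small $\eta>0$.*

*Proof.* The central state recurs after boundedly many steps, so it suffices to treat the net. The positive constants $c_1,c_2,C$ below do not depend on $\eta$.

When no place is empty, every coordinate has drift bounded above by a negative constant, since $2P+Q-R<0$. As $\min_ix_i\geq0$, the times with an empty place have lower density bounded away from zero. From such a marking, two steps lead with probability bounded away from zero to the set $E$ of markings with exactly one empty place. So the visits to $E$ almost surely have lower density at least $c_1$.

Let $r=\max_i(x_1+x_2+x_3-3x_i)$. Suppose that $x_3$ is minimal, so that $r=x_1+x_2-2x_3$. The effects of the three $P$-transitions on this form add up to zero, and the $R$-transition has no effect. The three $Q$-transitions have effects $1,-5,4$. All three are enabled if no place is empty. Only the first is enabled if just $x_3$ is zero, and none is enabled otherwise.

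Hence $r$ has drift at least $c_2\mathbf 1_E-C\eta$. For $C\eta<c_1c_2$, this gives $\liminf r_t/t>0$.

Suppose that $F$ exists. The drift of $x$ is a function of the pattern, so $x_t/t$ converges to some $v\geq0$. By the previous paragraph, $v\neq0$. Assume by symmetry that $v_1>0$. Then eventually $x_1>0$.

The $Q$-transitions change $x_2-x_3$ by $2,-3,1$, and the other contributions again cancel. While $x_1>0$, the second $Q$-transition is enabled only if all three are. On $E$, exactly one of the other two is enabled. So $x_2-x_3$ also has drift at least $c_2\mathbf 1_E-C\eta$, and $v_2>v_3\geq0$.

The same argument, applied to $v_2>0$, gives $v_3>0$. Then eventually no place is empty, which contradicts the lower density of the visits to $E$. ∎

## Appendix. Proofs of Section II

*Proof of Lemma 2.* (a) A path in $\mathbb N^d$ remains a path when some coordinates are replaced by $\infty$. So every face is irreducible, which gives the first claim.

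If $h$ depends only on $x\wedge k$ for some $k$, then $h$ and $Ph$ are continuous, and $\frac1t\sum_{s<t}(Ph-h)(X_s)\to0$ almost surely. Countably many such functions are dense in the continuous functions. Hence every limit point is invariant, and so is its restriction to each face.

(b) For small $\eta$, Taylor's formula gives $\mathbb E[e^{\eta V_{t+1}}\mid\mathcal F_t]\leq\kappa e^{\eta V_t}+C'$, as in [12]. Iteration gives the first claim, and the Borel–Cantelli lemma gives the second. The drift of $V_t^2$ is at most $-2\delta V_t+C''$. Its martingale increments are bounded in $L^2$, so their sum is $o(t)$. Since $V_t^2\geq0$, the third claim follows.

(c) In an ergodic net, the hitting time of $0$ has finite mean from every $x$. Optional stopping then gives $V(x)\leq V(0)$ for all $x$, so $V$ is bounded.

(d) Suppose that the conditional variances lie in $[v,B^2]$. Fix $\epsilon\in(0,1)$, and let $A_t$ be the event that $M_s>k$ for all $s\in[\epsilon t,t]$. By the martingale invariance principle [6], $M$ converges to Brownian motion when it is parametrised by its predictable quadratic variation and rescaled. This also holds conditionally on any $\mathcal F_m$.

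Thus $\liminf_t\mathcal P(A_t\mid\mathcal F_m)\geq p$, where $p>0$ is the probability that Brownian motion exceeds $1$ throughout $[\epsilon v,B^2]$. So the event that $A_t$ occurs for infinitely many $t$ has conditional probability at least $p$, for every $m$. By Lévy's zero-one law it is almost sure. Now let $\epsilon\to0$. ∎

*Proof of Lemma 3.* Scale the weights to integers. The pVASS has a central state $p$. For each transition $(u,v)$ of weight $\omega$, a rule of weight $2^{|u|}\omega$ leads from $p$ to a gadget, without changing the counters.

The gadget removes the tokens of $u$ one at a time. Each removal competes with an always enabled rule of the same weight, which aborts the attempt. After an abort, the gadget restores the removed tokens and returns to $p$. If all removals succeed, it passes through a state that identifies the transition, adds $v$, and returns to $p$.

An attempt succeeds with probability $2^{-|u|}$ if the transition is enabled, and never otherwise. So the successful attempts form a run of $\mathcal N$ with the correct law. The time between successes has a uniform geometric tail. This gives the claims about strong connectivity and ergodicity.

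The distribution of the pattern counts between two successes depends only on $x\wedge(c+1)$. By the strong law, a limit law of $\mathcal N$ therefore determines $F_{\mathcal A}$.

Conversely, $F_{\mathcal A}$ determines the limit frequencies of the transitions of $\mathcal N$. Let $\varphi_t(y)$ be the proportion of the first $t$ markings with $x\wedge c=y$. In the net of Lemma 1, the transitions with input $u$ have positive total weight $\omega_u$, for every $u\in\{0,\dots,c\}^d$. Their proportion among the first $t$ steps is
$$\omega_u\sum_{y\geq u}\Lambda^{-|y|}\varphi_t(y)+o(1),$$
where the weights are taken before scaling. This linear system is triangular and invertible. So every $\varphi_t(y)$ converges to a computable function of $F_{\mathcal A}$, and these limits determine $F_{\mathcal N}$. ∎
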